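# Arbitrary patterns of symmetry breaking at high temperatures in finite N gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every pattern of global symmetry breaking can persist to arbitrarily high temperatures in a UV-complete $(3+1)$-dimensional theory with finitely many fields. For each compact Lie group $G$ and closed subgroup $H$, we construct a completely asymptotically free theory in which $G\times\mathrm U(1)$ is broken to $H$ at all sufficiently high temperatures. The theory has only marginal couplings. Its gauge group is a single $\mathrm{SU}(N)$ and is not Higgsed, since the order parameter is an elementary gauge singlet. The same family of models contains weakly coupled conformal field theories with thermal order. A marginally relevant deformation of these leads to a disordered fixed point in the IR, which gives inverse symmetry breaking at finite $N$. Relevant deformations produce any prescribed finite sequence of phases $G/H_1,\dots,G/H_k$, the last of which survives at all higher temperatures. The results are derived analytically in perturbation theory, with parametrically small corrections.

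## 1 Introduction

Heating a system usually restores its broken symmetries. Weinberg observed that this can fail when two scalar multiplets have a negative quartic cross-coupling, or portal [1]. His model has a Landau pole, so it cannot describe the limit of infinite temperature. That limit requires a UV-complete theory.

The first conformal field theories (CFTs) with thermal order were found in fractional dimensions [2]. Chaudhuri, Choi and Rabinovici then obtained examples among four-dimensional gauge theories at $N=\infty$ [3]. Chaudhuri and Rabinovici deformed these CFTs and found inverse symmetry breaking, along with several other transitions, again at $N=\infty$ [4]. Asymptotically free examples in the same limit were given in [5].

Theories with finitely many fields have been constructed since, first in $2+1$ dimensions [6] and recently in $3+1$. Bajc, Muco, Sannino and Wagner found asymptotically free theories with a persistent Higgs phase [7]. Muco, Sannino and Turner extended this to an adjoint order parameter, which can also break a global $\mathbb Z_2$ [8]. Harder and Sharon showed that some of the fixed points of [3] survive at finite $N$ and break a global $\mathrm U(1)$ at all temperatures [9]. They also report an unpublished theory of Komargodski and Popov that breaks $\mathrm{SU}(3)_L\times \mathrm{SU}(3)_R$, whose construction we have not seen.

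Each of these works realizes particular patterns of symmetry breaking. The four-dimensional ordered models of [3–5, 7–9] all use a product gauge group and a charged order parameter. It has been argued that gauge singlets cannot order in an asymptotically free theory [5, 8]. This raises the question of which patterns are compatible with UV completeness. We show that all of them are, and obtain three results.

1. **Arbitrary patterns.** Let $G$ be a compact Lie group and $H$ a closed subgroup. There is a completely asymptotically free $\mathrm{SU}(N)$ gauge theory, with only marginal couplings, whose equilibrium states at all sufficiently high temperatures form the single orbit $\mathrm U(1)\times G/H$. A small term linear in the scalars removes the factor $\mathrm U(1)$.
2. **Inverse symmetry breaking at finite $N$.** There are weakly coupled flows from a CFT with thermal order in the UV to a CFT without it in the IR. This is the finite $N$ counterpart of the central result of [4].
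3. **Arbitrary sequences of phases.** Take closed subgroups $H_1,\dots,H_k$ of $G$ and temperatures $0<T_0<\dots<T_{k-1}<T_k=\infty$. There is a relevant deformation of a finite $N$ CFT whose equilibrium states form $G/H_j$ for $T_{j-1}<T<T_j$. The transition temperatures can be matched to any desired accuracy.

As in [1], the order is driven by a negative portal. Here the portal is fixed by a fermion box diagram, and its planar value is a simple zero of its beta function. It therefore survives at finite $N$ without the tuning of ranks needed in [9]. The quartic potential of the order parameter is determined by a Yukawa matrix, which we design so that the minima form the required orbit.

All statements are meant in the sense usual for Banks–Zaks fixed points [10]. They hold with the beta functions truncated at any fixed loop order, once $N$ is large enough and the couplings are small enough. We do not claim a nonperturbative construction.

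**Organization of the paper:**

In section 2 we introduce the models and find their fixed points and asymptotically free trajectories.

In section 3 we derive the thermal effective potential and establish result 1.

In sections 4 and 5 we study marginally relevant and relevant deformations, which give results 2 and 3.

In section 6 we conclude and discuss the limitations of the analysis.

Appendix A derives the beta functions and thermal masses. Appendix B proves two geometric facts, and appendix C shows that the flow of section 4 persists at finite $N$.

## 2 The models and their fixed points

### 2.1 Fields and interactions

The gauge group is $\mathrm{SU}(N)$, with $N$ a multiple of 22. There is a traceless Hermitian adjoint scalar $\chi$ with kinetic term $\frac12\mathrm{tr}(D\chi)^2$. There are also $n$ complex singlets $\phi_a$ with kinetic term $|\partial\phi|^2$. The fermions are $N_f$ left-handed quarks and $N_f$ left-handed antiquarks, where

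$$N_f=\left(\tfrac{21}{4}-\epsilon\right)N,\qquad 0<\epsilon\ll1 .$$

With $x=1/22$, we divide them as follows.

| Representation | Fields (number of flavors) |
|---|---|
| fundamental | $Q$ $(xN)$, $\psi$ $(p)$, $q$ (the rest) |
| antifundamental | $\tilde Q$ $(xN)$, $\tilde\xi$ $(p)$, $\tilde\psi$ $(\tilde p)$, $\tilde q$ (the rest) |

The integers $n,p,\tilde p$ are held fixed as $N$ grows. The interactions are

$$-\mathcal L_{\rm int}=\left[y_1\tilde Q\chi Q+y_2\,\tilde\xi\chi\psi+y\,\tilde\psi M(\phi)\psi+\text{h.c.}\right]+V, \tag{2.1}$$

$$\frac{V}{16\pi^2}=\frac{h}{4N}\mathrm{tr}\chi^4+\frac{f}{4N^2}(\mathrm{tr}\chi^2)^2+\frac{E(\phi)}{N^2}\mathrm{tr}\chi^2+\frac{P(\phi)}{N}. \tag{2.2}$$

Here $E$ is a Hermitian form, $P$ is a real polynomial of degree two in both $\phi$ and $\bar\phi$, and $M(\phi)=\sum_a\phi_aM_a$ is a $\tilde p\times p$ matrix. Renormalized masses are set to zero in the $\overline{\rm MS}$ scheme. Note that the quarks $\psi$ couple to both $\chi$ and $\phi$.

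We require $M$ to be *balanced*, meaning that

$$\mathrm{tr}\,M_a^\dagger M_b=\delta_{ab},\qquad \sum_aM_a^\dagger M_a=\frac np\,\mathbf 1,\qquad \sum_aM_aM_a^\dagger=\frac n{\tilde p}\,\mathbf 1. \tag{2.3}$$

Conditions of this type are familiar from marginal deformations of supersymmetric theories [11].

Let $K$ be a compact group that acts unitarily on $\phi,\psi,\tilde\psi$ and leaves $\tilde\psi M(\phi)\psi$ invariant. We take $K$ to include the $\mathrm U(1)$ that rotates $\phi$ and $\tilde\psi$ oppositely. If $\tilde\xi$ transforms conjugately to $\psi$, and $E$ and $P$ are invariant, then $K$ is a global symmetry.

The model also has flavor symmetries acting on $Q,\tilde Q,q,\tilde q$, and a $\mathbb Z_2$ that reverses $\chi,\tilde Q,\tilde\xi$. A phase rotation of $q$ cancels the gauge anomaly of any of these transformations and removes the theta angle.

The simplest balanced choice takes $\phi$ to be a general $\tilde p\times p$ matrix with $p\le\tilde p$, and $M(\phi)=\phi$. We call these the *matrix models*. For them $K=\mathrm U(\tilde p)\times\mathrm U(p)$, and (2.1) contains all the marginal Yukawa and scalar couplings that the symmetries allow.

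### 2.2 Planar beta functions

Define

$$(\alpha,a_1,a_2,b)=\frac{N}{16\pi^2}\,(g^2,y_1^2,y_2^2,y^2),\qquad \gamma=2xa_1-3\alpha,\qquad \Gamma=2\gamma+4h+2f .$$

The quantity $\Gamma$ is the anomalous dimension of $\mathrm{tr}\chi^2$. In appendix A we derive

$$
\begin{aligned}
\beta_\alpha&=\alpha^2\left(-\tfrac43\epsilon+\tfrac{55}{2}\alpha-2xa_1\right),\\
\beta_{a_i}&=2a_i(a_i+\gamma),\\
\beta_b&=b\,(2b+a_2-6\alpha),\\
\beta_h&=4h^2+4\gamma h+3\alpha^2-8xa_1^2,\\
\beta_f&=2f^2+(8h+4\gamma)f+6h^2+9\alpha^2,\\
\beta_E&=(2b+\Gamma)E-4a_2b\,|\phi|^2,\\
\beta_P&=4bP-2b^2\,\mathrm{tr}(M^\dagger M)^2 .
\end{aligned}\tag{2.4}
$$

The omitted terms are suppressed by $1/N$, by $\epsilon$, or by further powers of the couplings. The one-loop term in $\beta_\alpha$ is exact in $N$.

The equations after the first can be solved in order. In units of $\alpha$ we find

$$a_1=a_2=\frac{11}4,\qquad b=\frac{13}8,\qquad P=\frac b2\,\mathrm{tr}(M^\dagger M)^2 . \tag{2.5}$$

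The equation for $h$ becomes $4h^2-11h+\frac14=0$, and we choose the root

$$h=\frac{11-\sqrt{117}}8\approx0.0229 .$$

The equation for $f$ is then $2f^2-\sqrt{117}\,f+6h^2+9=0$. As usual for a double trace coupling [12], it has two roots with opposite values of $\Gamma$. Writing $E=e|\phi|^2$, we obtain

$$f_\pm=\frac{\sqrt{117}\pm2\Delta}4,\qquad \Gamma_\pm=\pm\Delta,\qquad e_\pm=\frac{143}{26\pm8\Delta},\qquad \Delta^2=\frac{45}4-12h^2 . \tag{2.6}$$

Since $0<h<1/40$, we have $\Delta^2>11.24$. This gives the inequality on which the paper rests:

$$\Delta>2b=\tfrac{13}4 . \tag{2.7}$$

Numerically,

$$\Delta\approx3.353,\qquad (f_-,e_-)\approx(1.03,\,-173),\qquad (f_+,e_+)\approx(4.38,\,2.71).$$

We call these the lower and upper solutions.

The box diagram in $\beta_E$ always has the same sign. At the lower solution, (2.7) makes the portal operator relevant, and the zero of $\beta_E$ then lies at a negative value. The quarks $Q$ are included to achieve this. For $x=0$ one would find $\Delta\approx2.26$ and $2b=3$.

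Let $r=(a_1,a_2,b,h,f,E,P)/\alpha$, and let a dot denote $d/d\tau$ with $d\tau=\alpha\,d\ln\mu$. At leading order (2.4) takes the form $\dot r=F(r)$. The Jacobian of $F$ is triangular in the stated order of the variables. At the two solutions its diagonal entries are

$$6,\quad \tfrac{11}2,\quad \tfrac{13}4,\quad -\sqrt{117},\quad \pm2\Delta,\quad \tfrac{13}4\pm\Delta,\quad \tfrac{13}2 . \tag{2.8}$$

The last two multiply the identity on the spaces of forms $E$ and quartics $P$. None of the entries vanishes.

### 2.3 UV-complete theories at finite N

Set $\eta=\epsilon+1/N$. By choosing $N$ and $N_f$ we can make $\eta$ as small as we like.

**Fixed points.** Consider a matrix model and put $A=\alpha/\epsilon$. At any loop order the coefficients of the beta functions stay bounded as $N\to\infty$ (appendix A). The RG equations are therefore

$$\dot r=F(r)+O(\eta),\qquad \epsilon^{-1}\dot A=A\left[-\tfrac43+\left(\tfrac{55}2-\tfrac{2xa_1}{\alpha}\right)A\right]+O(\eta). \tag{2.9}$$

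At $\eta=0$ the right-hand sides vanish at either solution of section 2.2 with $A=16/327$. Their Jacobian is triangular, with diagonal entries (2.8) and $4/3$. By the implicit function theorem there are two fixed points at finite $N$. Their ratios $r$ are within $O(\eta)$ of the planar ones, and

$$\alpha_*=\tfrac{16}{327}\,\epsilon\,\big(1+O(\eta)\big).$$

We call them $\mathrm{CFT}_-$ and $\mathrm{CFT}_+$.

**Asymptotically free trajectories.** Now let $M$ be any balanced matrix. Appendix A shows that the one-loop flow preserves the form (2.1) exactly in $N$. The one-loop equations for $r$ do not involve $\alpha$, and they differ from $\dot r=F(r)$ by $O(\eta)$. By (2.8) they have a zero within $O(\eta)$ of the lower solution. This is a fixed flow in the terminology of [13].

Higher loops can generate other $K$-invariant Yukawa couplings. To include them, let $\rho$ collect all invariant Yukawa couplings divided by $\sqrt\alpha$ and all invariant quartic couplings divided by $\alpha$. At any loop order,

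$$\dot\rho=\mathcal F(\rho)+O(\alpha),\qquad \dot\alpha=-\tfrac43\epsilon\,\alpha+O(\alpha^2),$$

with polynomial right-hand sides. The fixed flow is a point $\rho_*$ with $\mathcal F(\rho_*)=0$.

At the equilibrium $(\rho_*,0)$, the covector $d\alpha$ is a left eigenvector of the Jacobian, with the negative eigenvalue $-\frac43\epsilon$. The stable subspace is therefore not contained in the plane $\alpha=0$. The stable manifold theorem holds even if other eigenvalues vanish. It provides a trajectory with $\alpha>0$ on which

$$\rho\to\rho_*,\qquad \alpha\simeq\frac{3}{4\epsilon\ln\mu}\qquad(\mu\to\infty). \tag{2.10}$$

Thus every balanced $M$ defines a completely asymptotically free theory whose coupling ratios approach the lower solution, up to $O(\eta)$.

## 3 Thermal order with an arbitrary pattern

### 3.1 The thermal effective potential

We set $\mu=T$ and write $\phi=\sqrt N\,T\varphi$ and $s=\mathrm{tr}\chi^2/T^2$. Including the one-loop thermal masses from appendix A, the leading effective potential is

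$$
\begin{aligned}
\frac{V_{\rm eff}}{16\pi^2T^4}={}&N\left[P(\varphi)+\frac{e+b}{12}|\varphi|^2\right]+\frac{h\,\mathrm{tr}\chi^4}{4NT^4}+\frac{f s^2}{4N^2}\\
&+\left[\frac{2h+f+2xa_1+3\alpha}{24}+\frac{e|\varphi|^2}{N}\right]s .
\end{aligned}\tag{3.1}
$$

Both $h$ and $f$ are positive, and $P\ge b|\varphi|^4/2p$. The terms involving $\chi$ are bounded below by $-e^2|\varphi|^4/f$, which is smaller than $NP$ by a factor of order $1/N$. The same estimate shows that the tree-level potential is positive definite at large $N$.

The minima of (3.1) therefore have $|\varphi|=O(1)$. In that region the coefficient of $s$ is positive, so $\chi=0$ and the gauge group is not Higgsed.

At the upper solution $e+b>0$, and the minimum is at $\varphi=0$. At the lower solution $e+b<0$. Using (2.5) and $|\varphi|^2=\mathrm{tr}M^\dagger M$, we can complete the square:

$$V_{\rm eff}=8\pi^2bNT^4\;\mathrm{tr}\left(M(\varphi)^\dagger M(\varphi)-v^2\,\mathbf 1\right)^2+\text{const}, \tag{3.2}$$

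$$v^2=-\frac{e_-+b}{12b}=\frac1{12}\left(\frac{11}{\Delta-13/4}-1\right)\approx8.80 .$$

If $M(\varphi)/v$ is an isometry for some $\varphi$, then the minima are exactly the points at which it is an isometry.

Let us estimate the corrections to (3.2), whose size is $N\alpha T^4$. Near the minima all masses are $O(\sqrt\alpha\,T)$, so the high temperature expansion applies. At fields too large for this expansion, the positive quartic terms dominate.

- Nonzero Matsubara modes give relative corrections of order $\alpha$.
- The static modes of $\chi$ contribute $-N^2Tm_\chi^3/12\pi$. By (3.1), $m_\chi^2$ is of order $\alpha T^2$ and depends on $\varphi$ at relative order $1/N$. The relative correction is $O(\sqrt\alpha)$. That from the electric gluons is smaller.
- The magnetic gluons give a nonperturbative free energy of order $N^2\alpha^3T^4$ [14]. It too depends on $\varphi$ only through $1/N$ effects, so the relative correction is at most $O(\alpha^2)$.
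- What remains is a three-dimensional theory of $\varphi$ in its ordered phase, with loop parameter $\sqrt\alpha/N$.

The corrections are thus of relative order $\sqrt\alpha+\eta$, and they preserve $K$. We can now use the following fact, proved in appendix B.

> **Stability of orbits.** Suppose the global minima of a $K$-invariant potential form a single orbit, and the Hessian is positive definite in the directions normal to it. After a sufficiently small $K$-invariant perturbation, the global minima again form a single orbit with the same stabilizer.

In a matrix model the minima of (3.2) are the matrices with $\varphi^\dagger\varphi=v^2\mathbf 1$. They form one orbit. The Hessian condition holds because $\varphi\mapsto\varphi^\dagger\varphi$ is a submersion there. Hence $\mathrm{CFT}_-$ is ordered at every $T>0$, and its equilibrium states form the Stiefel manifold $\mathrm U(\tilde p)/\mathrm U(\tilde p-p)$. The theory $\mathrm{CFT}_+$ is disordered.

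We should explain why the argument of [5] against singlet order does not apply. It assumes that the singlet and the other scalars couple to different fermions, which is not the case here. In its equation (2.22) it also bounds the trace of the square of the portal matrix from below by the square of its trace. For a portal proportional to the identity on $N^2-1$ components, the former is smaller than the latter by a factor $N^2-1$.

### 3.2 A Yukawa matrix for every G/H

Given $G$ and $H$, we now construct a balanced, $G$-equivariant square matrix $M$ that is unitary exactly on a copy of $\mathrm U(1)\times G/H$. We begin with a convenient embedding of $G/H$, established in appendix B.

> **Embedding.** There are an orthogonal representation of $G$ on $\mathbb R^d$ and an invariant space $W$ of real symmetric $d\times d$ matrices with two properties.
>
> (i) The rank-one projectors $zz^T$ in $W$ form a single orbit $X\cong G/H$, which spans $W$.
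>
> (ii) If $zz^T\in X$, $w\perp z$ and $zw^T+wz^T\in W$, then $zw^T+wz^T$ is tangent to $X$ at $zz^T$.

Let $n=\dim W$, and let $\int_X$ denote the invariant average over $X$. Since $X$ spans $W$, there is an invariant Euclidean norm $\|\cdot\|$ on $W$ in whose orthonormal coordinates

$$\int_XS_aS_b=\delta_{ab}. \tag{3.3}$$

By invariance, $\|S\|^2=n$ at every point of $X$.

For $S\in W$ define two blocks,

$$M^{(1)}(S)=\mathrm{tr}\,S,\qquad M^{(2)}(S)=(\mathrm{tr}\,S)\,\mathbf 1_d-2S .$$

On $X$ the first equals 1 and the second is a reflection. These blocks will single out $X$. We need a third block to make the whole matrix balanced.

For an integer $m$, set $p=\tilde p=1+d+m\,2^n$ and

$$B(S)=\frac1{m\,2^n}\left[\frac pn\|S\|^2-M^{(1)}(S)^2-\mathrm{tr}\,M^{(2)}(S)^2\right]. \tag{3.4}$$

This quadratic form is $G$-invariant and equals 1 on $X$. It tends to $\|S\|^2/n$ as $m\to\infty$, so we can fix an $m$ for which it is positive definite.

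Let $C(S)$ be Clifford multiplication for the form $B$ on the exterior algebra of $W$. That is, $C(S)$ is exterior multiplication by $S$ plus its adjoint. It is a real symmetric $2^n\times2^n$ matrix, linear and equivariant in $S$, and $C(S)^2=B(S)\mathbf 1$. Our Yukawa matrix is

$$M(S)=M^{(1)}(S)\oplus M^{(2)}(S)\oplus\big(C(S)\otimes\mathbf 1_m\big), \tag{3.5}$$

extended linearly to $\phi\in W\otimes\mathbb C$. The symmetry is $K=G\times\mathrm U(1)$. Three properties remain to be checked.

**The matrix is balanced.** By (3.4), $\mathrm{tr}\,M(S)^2=\frac pn\|S\|^2$. Choose coordinates on $W$ that are orthonormal for this form. The first condition in (2.3) then holds, and (3.3) becomes $\int_XS_aS_b=\frac pn\delta_{ab}$. Since $M(S)^2=\mathbf 1$ on $X$,

$$\sum_aM_a^2=\frac np\int_XM(S)^2=\frac np\,\mathbf 1 .$$

The $M_a$ are real and symmetric, so this gives the other two conditions.

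**The matrix is unitary exactly on $\mathrm U(1)\times X$.** It is clearly unitary at $\phi=e^{i\theta}S$ with $S\in X$. Conversely, let $\phi=S+iS'$ with $S,S'\in W$. Then

$$C(\phi)^\dagger C(\phi)=\big(B(S)+B(S')\big)\mathbf 1+i\,[C(S),C(S')].$$

Unitarity requires the commutator to vanish. By the Clifford relations this happens only if $S$ and $S'$ are linearly dependent. Hence $\phi=e^{i\theta}S$ for some real $S$.

The first block gives $\mathrm{tr}\,S=\pm1$, and we absorb the sign into $\theta$. The second block gives $(\mathbf 1-2S)^2=\mathbf 1$, that is, $S^2=S$. So $S$ is a rank-one projector, and $S\in X$ by (i). Since $\mathrm{tr}\,\phi=e^{i\theta}$, these points form a single orbit $\mathrm U(1)\times G/H$ of $K$, with stabilizer $H$.

**The minima are nondegenerate.** At a zero of the square in (3.2), the Hessian vanishes only on variations that leave $M^\dagger M$ unchanged to first order. At $S=zz^T$ write the variation as $\delta S+i\,\delta S'$. The real and imaginary parts of the condition are

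$$\{M(S),M(\delta S)\}=0,\qquad [M(S),M(\delta S')]=0 .$$

The Clifford block of the second equation gives $\delta S'\propto S$, which is the $\mathrm U(1)$ direction. The first block of the first equation gives $\mathrm{tr}\,\delta S=0$. Its second block then gives $\delta S=S\,\delta S+\delta S\,S$. This means that $\delta S=zw^T+wz^T$ with $w\perp z$, and by (ii) $\delta S$ is tangent to $X$.

Now take the asymptotically free trajectory (2.10) for the matrix (3.5), with $N$ large and $\epsilon$ small. At all sufficiently high temperatures the corrections to (3.2) are uniformly small. By the stability of orbits, the equilibrium states form exactly $\mathrm U(1)\times G/H$. Any further symmetries of the Lagrangian produce no additional states. All scalar modes other than the Goldstone bosons have masses of order $\sqrt\alpha\,T$.

Finally, a small term $-\kappa'\,\mathrm{Re}\,\mathrm{tr}\,\phi$ with $\kappa'>0$ preserves $G$ and breaks $\mathrm U(1)$ explicitly. It changes the free energy by a positive multiple of $-\cos\theta$, which selects one copy of $G/H$. This completes the derivation of result 1.

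## 4 Phase transitions for marginally relevant deformations

We return to the matrix models. By (2.8), both $f$ and $e$ are marginally relevant at $\mathrm{CFT}_-$ and marginally irrelevant at $\mathrm{CFT}_+$. Following the strategy of [4], we deform these couplings and track the thermal mass along the flow.

At leading order all the other couplings stay fixed. In units of $\alpha$, equations (2.4) reduce to

$$\dot\Gamma=\Gamma^2-\Delta^2,\qquad \dot e=\left(\tfrac{13}4+\Gamma\right)e-\tfrac{143}8 .$$

Substitution shows that they have the solution

$$(f,e)=\sigma\,(f_-,e_-)+(1-\sigma)\,(f_+,e_+),\qquad \sigma=\tfrac12(1+\tanh\Delta\tau), \tag{4.1}$$

on which $\Gamma=-\Delta\tanh\Delta\tau$. This flow starts at $\mathrm{CFT}_-$ in the UV and ends at $\mathrm{CFT}_+$ in the IR. In appendix C we show that at finite $N$ there is a trajectory joining the two fixed points which stays within $O(\eta)$ of (4.1) at all scales.

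The theory is weakly coupled along the whole trajectory. The couplings $h$, $f$ and $P$ stay positive and $e$ stays bounded, so the analysis of (3.1) applies at every temperature. The squared thermal mass of $\phi$ is $\frac{4\pi^2}3(e+b)T^2$. On (4.1), $e+b$ decreases monotonically with $\tau$ and vanishes when

$$\frac{\sigma}{1-\sigma}=\frac{e_++b}{|e_-+b|}\approx0.0252 .$$

Let $\Lambda$ be the scale at which $\tau=0$. The critical temperature is given by

$$\ln\frac{T_c}\Lambda=\frac1{2\Delta\,\alpha_*}\ln\frac{e_++b}{|e_-+b|}\approx-\frac{0.549}{\alpha_*}, \tag{4.2}$$

with relative corrections of order $\sqrt\epsilon+1/N$.

Outside a window of this relative size in $\ln(T/\Lambda)$, the sign of the thermal mass is reliable. Below the window the system is disordered, down to arbitrarily low temperatures. Above it, the equilibrium states form $\mathrm U(\tilde p)/\mathrm U(\tilde p-p)$ at all temperatures. This is result 2. Our analysis does not determine the order of the transition.

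## 5 Adding masses and cubic couplings to the scalar fields

We now turn to result 3. For each subgroup $H_j$, let $W_j$ and $X_j$ be given by the embedding of section 3.2. Take the matrix model with $p=1$ and $\tilde p=n=\sum_j\dim W_j$, and write

$$\phi=(\phi_1,\dots,\phi_k),\qquad \phi_j\in W_j\otimes\mathbb C,\qquad |\phi|^2=\sum_j\mathrm{tr}\,\phi_j^\dagger\phi_j .$$

The theory $\mathrm{CFT}_-$ has the symmetry $\mathrm U(n)\supset G$. Its equilibrium states are labeled by the unit vectors $u\in\mathbb C^n$. We add the relevant deformation

$$\delta V=\kappa\sum_{j=1}^k\left[-j\,\mathrm{Re}\,\mathrm{tr}\,\phi_j^3+m_j\,\mathrm{tr}\,\phi_j^\dagger\phi_j\right],\qquad \sum_jm_j\dim W_j=0, \tag{5.1}$$

with $\kappa>0$. It preserves $G\times\mathbb Z_3$, where $\mathbb Z_3$ multiplies $\phi$ by a cube root of unity.

### 5.1 The free energy of the ordered states

The cubic term lies in the irreducible representation $\mathrm{Sym}^3$ of $\mathrm U(n)$ and its conjugate. The mass term lies in the adjoint. Each therefore has a single scaling dimension, $d_3=3+O(\alpha_*)$ and $d_2=2+O(\alpha_*)$ respectively. In particular, the RG flow does not distort the shape of the cubic term, however high the temperature.

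In the state $u$, symmetry and scale invariance give

$$\langle\phi_a\phi_b\phi_c\rangle=c_3T^{d_3}u_au_bu_c .$$

Likewise, the traceless part of $\langle\bar\phi_a\phi_b\rangle$ is $c_2T^{d_2}(\bar u_au_b-\delta_{ab}/n)$. The constants are real by CP and positive at weak coupling. To first order in $\kappa$, the free energy density of the state $u$ shifts by $\kappa c_3T^{d_3}\mathcal E(u)$, where

$$\mathcal E(u)=\sum_j\left[-j\,\mathrm{Re}\,\mathrm{tr}\,u_j^3+\zeta(T)\,m_j\,\mathrm{tr}\,u_j^\dagger u_j\right],\qquad \zeta(T)=\frac{c_2}{c_3}T^{d_2-d_3}. \tag{5.2}$$

The function $\zeta$ decreases to zero as $T$ grows. Since the deformation is relevant, higher orders are uniformly negligible on $T\ge T_0$ when $\kappa$ is small.

### 5.2 The sequence of phases

Put $s_j=\mathrm{tr}\,u_j^\dagger u_j$, so that $\sum_js_j=1$. Schur's inequality for the eigenvalues of $u_j$ gives

$$\mathrm{Re}\,\mathrm{tr}\,u_j^3\le s_j^{3/2}\le s_j .$$

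It follows that

$$\mathcal E(u)\ge\sum_js_j\,\mathcal E_j\ge\min_j\mathcal E_j,\qquad \mathcal E_j=-j+\zeta(T)\,m_j .$$

Equality requires that only one $u_j$ be nonzero and that its $\mathcal E_j$ be minimal. It also requires $u_j$ to be a normal matrix of rank one whose nonzero eigenvalue $\omega$ obeys $\omega^3=1$. Since $u_j$ is symmetric, it equals $\omega\,zz^T$ with $z$ real, and $zz^T\in X_j$ by (i). So the minima form the orbit $\mathbb Z_3\times X_j$.

Now choose the masses so that $m_{j+1}-m_j=1/\zeta(T_j)$. Then

$$\mathcal E_{j+1}-\mathcal E_j=\frac{\zeta(T)}{\zeta(T_j)}-1,$$

which is negative exactly when $T>T_j$. Hence $\mathcal E_j$ is the unique lowest value for $T_{j-1}<T<T_j$.

It remains to check nondegeneracy. For $i\ne j$, the coefficient of $s_i$ in the expansion of $\mathcal E$ about the minimum is

$$\tfrac32j+\zeta\,(m_i-m_j)\ge i+\tfrac12j>0,$$

where we used $\mathcal E_i\ge\mathcal E_j$. Within the $j$th sector, write a variation tangent to the unit sphere at $zz^T$ as

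$$i\theta\,zz^T+zw^T+wz^T+\delta_\perp,$$

with $\theta$ real, $z^Tw=0$ and $\delta_\perp z=0$. To second order on the sphere,

$$\mathrm{Re}\,\mathrm{tr}\,u_j^3=1-\tfrac92\theta^2-6\,|\mathrm{Im}\,w|^2-\tfrac32\,\mathrm{tr}\,\delta_\perp^\dagger\delta_\perp .$$

The only flat directions are $zw^T+wz^T$ with $w$ real. By (ii) these are tangent to $X_j$.

The stability of orbits now applies. It applies uniformly as $T\to\infty$, because the minimum remains nondegenerate at $\zeta=0$. The equilibrium states form $\mathbb Z_3\times G/H_j$ between first order transitions, whose temperatures tend to the prescribed $T_j$ as $\kappa\to0$. A still smaller term $-\kappa'\sum_j\mathrm{Re}\,\mathrm{tr}\,\phi_j$ selects $\omega=1$ and leaves exactly $G/H_j$. This is result 3.

The subgroups need not be related by inclusion. For example, the choice $G,H,G,H,\dots,H$ gives a theory that orders and disorders on heating as many times as desired, and then stays ordered.

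## 6 Conclusion and discussion

We have constructed UV-complete gauge theories with finitely many fields that realize any pattern of global symmetry breaking at arbitrarily high temperatures. They can also pass through any finite sequence of patterns on heating. Neither a product gauge group nor a Higgs phase is needed.

Two ingredients made this possible. A quark that couples to both the singlet and the adjoint scalar fixes a negative portal at a simple zero of its beta function. The Yukawa matrix then determines the thermal potential through (3.2), which turns the choice of a pattern into a problem of linear algebra.

The models are not economical. Because (2.7) holds by a small margin, $|e_-|/\alpha$ is large, and the stability estimate below (3.1) already asks for $N\gtrsim4\times10^4\,p$. The matrix (3.5) is itself large. We have shown that suitable finite values of $N$ exist and have not tried to minimize them. Results 1 and 3 also make no statement about temperatures below the specified ranges.

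One question remains open. In result 1 the pattern $G/H$ is produced by marginal couplings, but the theory is asymptotically free rather than conformal. For undeformed CFTs we have obtained only the Stiefel manifolds. The difficulty is that balanced matrices can come in continuous families. Higher loops die out in the UV of an asymptotically free theory, whereas at an interacting fixed point they can lift such a family. We do not know whether every $G/H$ is the space of equilibrium states of an undeformed four-dimensional CFT.

## A Beta functions and thermal masses

Let $\Phi_A$ be canonically normalized real scalars, and let $m_f=Y^A\Phi_A$ be the Dirac mass matrix. Let $m_s^2$ and $m_v^2$ be the scalar and vector mass matrices, and $\gamma_A$ the scalar anomalous dimensions in Landau gauge. With $C_F=(N^2-1)/2N$, the general one-loop results [15] read

$$
\begin{aligned}
16\pi^2\beta_{Y^A}={}&\tfrac12\left(Y^BY^{B\dagger}Y^A+Y^AY^{B\dagger}Y^B\right)+2Y^BY^{A\dagger}Y^B\\
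&+2\,\mathrm{Re}\,\mathrm{tr}(Y^{A\dagger}Y^B)\,Y^B-6g^2C_FY^A,
\end{aligned}\tag{A.1}
$$

$$\beta_V=\frac{\frac12\mathrm{tr}\,m_s^4-2\,\mathrm{tr}(m_f^\dagger m_f)^2+\frac32\mathrm{tr}\,m_v^4}{16\pi^2}+\sum_A\gamma_A\Phi_A\frac{\partial V}{\partial\Phi_A}. \tag{A.2}$$

The leading thermal correction to the potential is [1, 16]

$$V_T=\frac{T^2}{24}\left(\mathrm{tr}\,m_s^2+2\,\mathrm{tr}\,m_f^\dagger m_f+3\,\mathrm{tr}\,m_v^2\right). \tag{A.3}$$

**Yukawa couplings.** In the vertex term $Y^BY^{A\dagger}Y^B$, the contributions of the real and imaginary parts of an internal $\phi$ cancel. An internal $\chi$ cannot correct the $\phi$ vertex, because $\tilde\psi$ does not couple to $\chi$. For the $\chi$ vertices we use $t^Bt^At^B=-t^A/N$, where $\mathrm{tr}\,t^At^B=\delta^{AB}$. All the wave function terms are multiples of the identity by (2.3).

The form (2.1) is therefore preserved. With $c=1-N^{-2}$ and $\gamma_Y=2xa_1+2pa_2/N$, the one-loop equations at finite $N$ are

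$$
\begin{aligned}
\beta_{a_1}&=2a_1\left[(1-3N^{-2})a_1+\gamma_Y-3c\alpha\right],\\
\beta_{a_2}&=2a_2\left[(1-3N^{-2})a_2+\gamma_Y+\tfrac{n}{2pN}b-3c\alpha\right],\\
\beta_b&=2b\left[b+\tfrac c2a_2+\tfrac n{2N}\left(\tfrac1p+\tfrac1{\tilde p}\right)b-3c\alpha\right].
\end{aligned}
$$

The scalar anomalous dimensions are $\gamma_\phi=b$ and $\gamma_\chi=\gamma_Y-3\alpha$.

**Quartic couplings and thermal masses.** Take a diagonal background $\chi$ with eigenvalues $\chi_i$, and put $t_k=\mathrm{tr}\chi^k$. Each ordered pair $i\ne j$ gives one real scalar and one vector, with

$$\frac{m_s^2}{16\pi^2}=\frac hN(\chi_i^2+\chi_i\chi_j+\chi_j^2)+\frac{ft_2+2E}{N^2},\qquad m_v^2=\frac{g^2}2(\chi_i-\chi_j)^2 .$$

The remaining scalar modes contribute only at relative order $1/N$. Since $t_1=0$, the required sums are

$$\sum_{i,j}(\chi_i^2+\chi_i\chi_j+\chi_j^2)=\sum_{i,j}(\chi_i-\chi_j)^2=2Nt_2,$$

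$$\sum_{i,j}(\chi_i^2+\chi_i\chi_j+\chi_j^2)^2=2Nt_4+3t_2^2,\qquad \sum_{i,j}(\chi_i-\chi_j)^4=2Nt_4+6t_2^2 .$$

The matrix $m_f^\dagger m_f$ equals $y_1^2\chi^2$ on each flavor of $Q$, and $y_2^2\chi^2+y^2M^\dagger M$ on $\psi$. Hence

$$\mathrm{tr}\,m_f^\dagger m_f=(xNy_1^2+py_2^2)\,t_2+Ny^2|\phi|^2,$$

$$\mathrm{tr}(m_f^\dagger m_f)^2=(xNy_1^4+py_2^4)\,t_4+2y_2^2y^2\,t_2|\phi|^2+Ny^4\,\mathrm{tr}(M^\dagger M)^2 .$$

Inserting these expressions in (A.2) gives the last four equations of (2.4). Inserting them in (A.3) gives the quadratic terms of (3.1). The term in $\beta_P$ that is quadratic in the portal is $2E^2/N$, so it drops out at leading order.

**Gauge coupling.** The one-loop coefficient is $\frac{11}3N-\frac23N_f-\frac16N=\frac23\epsilon N$. At large $N$ the two-loop formula [15] contributes

$$\left(\tfrac{26}3\tfrac{N_f}N-18\right)\alpha^3-2xa_1\alpha^2$$

to $\beta_\alpha$. This gives the first equation of (2.4).

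As a check, set $x=0$. Then $\beta_\alpha$, $\beta_h$, $\beta_f$ and the thermal mass of $\chi$ agree with those of one decoupled sector in [4], whose couplings $(\lambda,h,f)$ correspond to our $(2\alpha,h/4,f/4)$.

**Higher loops.** Rescale all fields by $\sqrt N$. The kinetic terms, the single trace vertices and $P$ acquire a prefactor $N$, while the $f$ and $E$ vertices have a prefactor of order one.

Cut a diagram at its $\phi$ propagators and at its $f$ and $E$ vertices. A piece with $k$ color traces scales at most as $N^{2-k}$, where an open quark line counts as a trace. If $\phi$ legs attach to a closed quark loop, the flavor sum on that loop is of order one, and the bound improves to $N^{1-k}$. The $E$ and $P$ vertices obey this stronger bound as well.

A divergent diagram has at most one open quark line. Rejoining its pieces along a tree preserves the bounds, and closing further loops only suppresses the diagram. The bounds match the prefactors of the corresponding terms in the Lagrangian. The coefficients of the beta functions therefore have finite limits as $N\to\infty$, with $O(1/N)$ corrections.

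## B Two geometric facts

**Embedding.** By the Mostow–Palais theorem [17], there is an orthogonal representation $Z$ of $G$ containing a vector whose stabilizer is $H$. Let $O$ be its orbit.

Invariant polynomials separate the orbits of a compact group, so $O$ is a real algebraic set. It is nonsingular because it is homogeneous. Thus there are finitely many polynomials $R_i$ whose common zero set is $O$ and whose differentials cut out its tangent space at each point. Let $l\ge1$ bound their degrees.

We use the Veronese map, as in the theory of moment matrices [18]:

$$z(u)=c_0\,(1,u,u^{\otimes2},\dots,u^{\otimes l})\in\bigoplus_{j=0}^lZ^{\otimes j}=\mathbb R^d .$$

Here $c_0>0$ is chosen so that $|z(u)|=1$ on $O$. Let $X=\{z(u)z(u)^T:u\in O\}$, and let $W$ be its span. The matrix $z(u)z(u)^T$ determines $u$, so $X\cong G/H$.

If $zz^T\in W$, then $z=(z_0,\dots,z_l)$ obeys every homogeneous quadratic equation that holds on $z(O)$. Among these equations are

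$$z_0^2=c_0^2|z|^2,\qquad z_0z_{j+1}=z_1\otimes z_j\quad(1\le j<l),\qquad z_0L_i(z)=0, \tag{B.1}$$

where $L_i$ is a linear function with $L_i(z(u))=c_0R_i(u)$ for all $u\in Z$.

For a unit vector $z$, the first equation gives $z_0=c_0$ after a choice of sign. The second then gives $z=z(u)$ with $u=z_1/c_0$, and the third gives $u\in O$. This proves (i).

If $zw^T+wz^T\in W$, then $w$ obeys the linearization of (B.1). For $w\perp z$ the first equation gives $w_0=0$. The second shows that $w$ is the derivative of $z(u)$ along $\delta u=w_1/c_0$. The third gives $dR_i(\delta u)=0$, so $\delta u$ is tangent to $O$. This proves (ii).

**Stability of orbits.** We consider perturbations that are small, together with two derivatives, on a compact region containing all candidate minima. The new minima must lie near the old orbit.

Take a small normal slice at a point of that orbit, and let $H$ be the stabilizer of the point. Every nearby orbit meets the slice. The perturbed potential is strictly convex on the slice, so it has a unique minimum there. The group $H$ preserves both the slice and the potential, and hence fixes this minimum. By the slice theorem, the stabilizer of any point of the slice is contained in $H$. The minima therefore form one orbit, with stabilizer exactly $H$.

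## C Persistence of the RG flow at finite N

Write a solution of (2.9) as the planar flow (4.1), with $A=16/327$, plus a deviation $w(\tau)$. It obeys

$$\mathcal Dw=O(\eta)+O(|w|^2), \tag{C.1}$$

where $\mathcal D$ is the linearization about the planar flow. This operator is triangular, with bounded off-diagonal entries. Its diagonal entries are of three kinds.

1. For $a_1,a_2,b,h$ and $P$, the entry is $\partial_\tau-\lambda$ with a nonzero constant $\lambda$. It has a bounded inverse on bounded functions.
2. For $A$, the entry is $\epsilon^{-1}\partial_\tau-\frac43$. Its inverse has norm $\frac34$, independently of $\epsilon$.
3. For $f$ and $e$, the entry is $\partial_\tau-\lambda(\tau)$, with $\lambda=2\Gamma$ and $\lambda=\frac{13}4+\Gamma$ respectively. By (2.7), in both cases $\lambda$ tends to a positive limit as $\tau\to-\infty$ and to a negative limit as $\tau\to+\infty$. Integration outward from $\tau=0$ is eventually damped in both directions, so it defines a bounded right inverse.

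Solving the components in order gives a right inverse of $\mathcal D$ that is bounded uniformly in $\epsilon$. For small $\eta$, equation (C.1) becomes a contraction on a ball of radius $O(\eta)$ in the supremum norm. It therefore has a solution with $\sup_\tau|w|=O(\eta)$.

Finally, let $w'$ be the difference between this trajectory and the finite $N$ fixed point $\mathrm{CFT}_-$. For large $\tau$ it is $O(\eta)$. It solves an equation whose linear part is the constant triangular operator of the lower solution and whose remaining terms are $O(\eta)|w'|$. Applying the same bounds on a half-line gives

$$\limsup_{\tau\to\infty}|w'|\le O(\eta)\,\limsup_{\tau\to\infty}|w'| ,$$

so $w'\to0$. The same argument shows that the trajectory tends to $\mathrm{CFT}_+$ as $\tau\to-\infty$.
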